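\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\RR}{\mathbf R}
\newcommand{\Sph}{\mathbf S}
\newcommand{\SU}{\mathbf{SU}}

\begin{document}

\begin{center}
\large\textbf{A Direct Proof of Helgason's X-ray Inversion Formula\\
on a Compact Symmetric Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Helgason's inversion formula for integrals over the
shortest closed geodesics of a compact symmetric space. After averaging over
the isotropy group, one change of variables turns the formula into the
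fundamental theorem of calculus. Neither the conjugacy of the maximally curved
spheres nor Funk's inversion theorem is needed, and no integral equation has to
be solved.
\end{abstract}

\section{Introduction}

Funk \cite{F} recovered an even function on $\Sph^2$ from its integrals over
great circles by solving an Abel integral equation. Helgason \cite{H07} found
the extension to an irreducible simply connected compact symmetric space $M$.
Call the closed geodesics of least length in $M$ \emph{minimal}, and for such a
geodesic $\xi$ put
\[
  \hat f(\xi)=\int_\xi f\,ds .
\]
His formula, Theorem~\ref{main} below, expresses in terms of $\hat f$ the sum
of $f(x)$ and the mean of $f$ over the points opposite to $x$ on minimal
geodesics. For functions of small support it gives $f$ itself
(Corollary~\ref{cor}; compare \cite[Corollary~3.3]{H07}).\footnote{The arXiv
version of \cite{H07} contains only the abstract, and I did not have the
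journal text at hand. The form of the theorem and the outline of its original
proof are given from memory, supported by that abstract and by the account in
\cite{KTV}. The proofs below do not depend on \cite{H07}.}
Klein, Thorbergsson and Verh\'oczki \cite{KTV} later showed that
$f\to\hat f$ is injective unless $M$ is a sphere. Their argument does not give
a formula.

Both papers rest on two earlier results. One is Funk's theorem; see \cite{Ru}
for the method of Abel equations behind it. The other is the structure theorem
of \cite{H66}, which constructs the totally geodesic spheres of maximal
curvature from root spaces and proves that they are conjugate, as are the
minimal geodesics. Helgason averages $f$ over the isotropy group, applies the
inversion formula on one such sphere, and uses conjugacy to interpret the result
on $M$. The same averaging occurs for the noncompact type in Rouvi\`ere
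\cite{Ro} and in \cite[\S5]{H05}.

We keep the averaging and invoke neither of the two results. Funk's theorem is
replaced by a comparison of two expressions for the area element of $\Sph^2$
(\S2), the spherical counterpart of checking Radon's plane formula in polar
coordinates. The spheres come from the familiar remark that a vector maximizing
a quadratic form is an eigenvector (\S3). Their conjugacy is not needed, because
the choice of sphere drops out of the computation (\S4). Roots enter only in
Lemma~\ref{geod}, which identifies the geodesics used as the minimal ones. The
facts in \S3 are known (see \cite{H66} and \cite[\S2]{KTV}), but we prove them
from textbook Lie theory.

\section{A computation on the two-sphere}

On the unit sphere $\Sph^2\subset\RR^3$ we use both longitude and latitude
$(p,t)$ and polar coordinates $(r,\phi)$ about $e_0=(1,0,0)$:
\begin{equation}\label{coord}
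\begin{split}
  y=(y_0,y_1,y_2)&=(\cos p\cos t,\ \sin p\cos t,\ \sin t)\\
                 &=(\cos r,\ \sin r\cos\phi,\ \sin r\sin\phi).
\end{split}
\end{equation}
Thus $r=r(p,t)\in[0,\pi]$ and the area element satisfy
\begin{equation}\label{area}
  \cos r=\cos p\cos t,\qquad |\cos t|\,dp\,dt=\sin r\,dr\,d\phi .
\end{equation}
For fixed $p\in[0,\pi/2]$, the curve $t\to y$ is a great circle at distance $p$
from $e_0$.

\begin{lemma}\label{calc}
Let $h\in C^1[0,\pi]$ and $G(p)=\int_0^{2\pi}h(r(p,t))\,dt$. Then
\[
  \int_0^{\pi/2}\frac{G'(p)}{\sin p}\,dp
  =\pi\bigl(2h(\pi/2)-h(0)-h(\pi)\bigr),
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
For $0<p<\pi/2$ we have $0<r<\pi$, so $r$ is smooth and
$\partial r/\partial p=\sin p\cos t/\sin r$. Hence
\[
  \frac{G'(p)}{\sin p}=\int_{-\pi/2}^{3\pi/2}h'(r)\,\frac{\cos t}{\sin r}\,dt .
\]
As $p$ runs through $(0,\pi/2)$, the half circles $\cos t>0$ sweep out the
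quarter sphere $Q=\{y_0>0,\ y_1>0\}$ once, and the half circles $\cos t<0$
sweep out $-Q$ once. By \eqref{area},
\[
  \int_0^{\pi/2}\frac{G'(p)}{\sin p}\,dp
  =\iint_Q h'(r)\,dr\,d\phi-\iint_{-Q}h'(r)\,dr\,d\phi .
\]
The same substitution with $|h'(r)\cos t|$ in the numerator proves absolute
convergence. On $Q$ we have $0<r<\pi/2$, on $-Q$ we have $\pi/2<r<\pi$, and in
each case $\phi$ runs through an interval of length $\pi$. Integration in $r$
gives the result.
\end{proof}

\section{Planes of maximal curvature and minimal geodesics}

We use the standard description of $M$ \cite[Chs.~IV, V]{H78}. Write $M=U/K$,
where $U$ is compact and simply connected and $K$ is the fixed group of an
involution $\theta$. Let $\fu=\fk+\fp$ be the corresponding decomposition and
let $o=eK$. The metric comes from a negative multiple
$\langle\ ,\ \rangle$ of the Killing form. For $V\in\fp$ we have
$\Exp V=\exp V\cdot o$, and the plane spanned by orthonormal vectors
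$X,Y\in\fp$ has curvature $|[X,Y]|^2$.

\emph{We scale the metric so that the maximal sectional curvature is $1$.}
An orthonormal pair $(X,Y)$ in $\fp$ with $|[X,Y]|=1$ will be called
\emph{extremal}, and so will a vector belonging to such a pair. For $X\in\fp$
the operator $\ad X$ is skew and interchanges $\fk$ and $\fp$, so its operator
norm equals that of its restriction to $\fp$. Thus for a unit vector $X\in\fp$,
\begin{equation}\label{norm}
  \|\ad X\|\le1,\quad\text{with equality exactly when $X$ is extremal.}
\end{equation}

\begin{lemma}\label{sphere}
Let $(X,Y)$ be an extremal pair and put $Z=[X,Y]\in\fk$. There is a map $j$ of
$\Sph^2$ onto $\Exp(\RR X+\RR Y)$ which takes great circles to geodesics,
preserves their arc length, and in the coordinates \eqref{coord} satisfies
\begin{equation}\label{key}
  j(y)=\exp pX\,\exp tY\cdot o=\exp\phi Z\,\exp rX\cdot o .
\end{equation}
\end{lemma}

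\begin{proof}
On the unit sphere of $\fp$ the quadratic form
$|[X,W]|^2=\langle-(\ad X)^2W,W\rangle$ attains its maximum $1$ at $W=Y$. So
$(\ad X)^2Y=-Y$, and likewise $(\ad Y)^2X=-X$. In other words,
\[
  [X,Y]=Z,\qquad [Y,Z]=X,\qquad [Z,X]=Y .
\]
These are the relations among the infinitesimal rotations $X_0,Y_0,Z_0$ of
$\RR^3$ which turn, respectively, $e_0$ towards $e_1$, $e_0$ towards $e_2$, and
$e_1$ towards $e_2$. We therefore get a homomorphism $\rho$ from the universal
cover $\SU(2)$ of the rotation group into $U$. It maps the stabilizer
$\exp\RR Z_0$ of $e_0$ into $K$, so $j(s\cdot e_0)=\rho(s)\cdot o$ is well
defined. Now \eqref{key} is the image of \eqref{coord} under $j$, and its last
member equals $\Exp\bigl(r(\cos\phi\,X+\sin\phi\,Y)\bigr)$. Finally, each great
circle has the form $t\to s\exp tX_0\cdot e_0$, and its image is the geodesic
$t\to\rho(s)\cdot\Exp tX$.
\end{proof}

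For the next lemma we recall the classical description of the conjugacy classes
of a compact simply connected group $U$ (\cite[Ch.~IX, \S5]{B},
\cite[Ch.~VII, \S7]{H78}). Write the roots of a maximal torus as $i\alpha$. Then
each class contains $\exp H$ for exactly one $H$ in the closed alcove
$\{H: 0\le\alpha(H)\le2\pi\text{ for all }\alpha>0\}$.

\begin{lemma}\label{geod}
\textup{(i)} Geodesic segments of length at most $\pi$ minimize distance.

\textup{(ii)} The minimal geodesics have length $2\pi$. Those starting at $o$
are the curves $t\to\Exp tX$ with $X$ extremal.

\textup{(iii)} The extremal vectors form a single $K$-orbit.
\end{lemma}

\begin{proof}
Let $V,W\in\fp$ and $\Exp V=\Exp W$. Cartan's map $uK\to u\theta(u)^{-1}$ gives
$\exp2V=\exp2W$. If $\|\ad V\|$ and $\|\ad W\|$ are at most $\pi$, then $2V$ and
$2W$ are conjugate to points of the closed alcove, and these points must
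coincide. Thus
\begin{equation}\label{alc}
  \Exp V=\Exp W,\quad \|\ad V\|,\|\ad W\|\le\pi
  \quad\Longrightarrow\quad |V|=|W| .
\end{equation}

(i) Given $|V|\le\pi$, take a shortest $W$ with $\Exp W=\Exp V$ and apply
\eqref{norm} and \eqref{alc}.

(ii) Let $t\to\Exp tX$, with $|X|=1$, be closed of length $L>0$. Then
$\exp2LX=e$, so $L\|\ad X\|$ is an integer multiple of $\pi$. It exceeds $\pi$,
by \eqref{alc} with $V=LX$ and $W=0$. Hence $L\ge L\|\ad X\|\ge2\pi$, and
$L=2\pi$ forces $X$ to be extremal. Conversely, for extremal $X$ the geodesic
has period $2\pi$ by Lemma~\ref{sphere}.

(iii) We use the highest root, as in \cite{H66}. Fix a maximal abelian subspace
$\fa\subset\fp$ and a closed Weyl chamber in it. Since $M$ is irreducible, there
is a highest restricted root $\delta$; viewed as a vector, it lies in the
chamber. Every unit vector of $\fp$ is $K$-conjugate to some $H$ in the chamber,
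and there $\|\ad H\|=\langle\delta,H\rangle$. This is largest only for
$H=\delta/|\delta|$.
\end{proof}

\section{The inversion formula}

Let $x\in M$, with stabilizer $K_x$ in $U$. As $\gamma$ runs through the minimal
geodesics with $\gamma(0)=x$, parametrized by arc length, the points
$\gamma(\pi)$ form the \emph{midpoint locus} $A_x$ and the points
$\gamma(\pi/2)$ form the \emph{equator} $E_x$. Both are $K_x$-orbits by
Lemma~\ref{geod}. We write $d\omega$ for their invariant probability measures.

By a \emph{maximally curved sphere} we mean a totally geodesic submanifold of
$M$ isometric to a unit sphere of dimension at least $2$. Its great circles are
minimal geodesics. By Lemma~\ref{geod}(i), distances in it agree with those in
$M$. For the same reason each map $j$ preserves distances, so $j(\Sph^2)$ is
such a sphere.

For $0\le p\le\pi/2$ let $\sigma_p(x)$ be the set of great circles at distance
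$p$ from $x$ in the maximally curved spheres through $x$. The \emph{shifted
dual transform} of a continuous function $\varphi$ of minimal geodesics is
\[
  \varphi^\vee_p(x)=\int_{\sigma_p(x)}\varphi(\xi)\,d\nu(\xi),
\]
where $\nu$ is any $K_x$-invariant probability measure on $\sigma_p(x)$, for
instance the mean over one orbit. The proof below shows that for
$\varphi=\hat f$ the choice of $\nu$ is immaterial. In particular one may admit
only the spheres of maximal dimension.

\begin{theorem}[Helgason]\label{main}
Let $M$ be an irreducible simply connected compact symmetric space with maximal
curvature $1$. For $f\in C^1(M)$ and $x\in M$,
\begin{equation}\label{inv}
  \frac12\Bigl(f(x)+\int_{A_x}f\,d\omega\Bigr)
  =\int_{E_x}f\,d\omega
   -\frac1{2\pi}\int_0^{\pi/2}\frac{d}{dp}\bigl((\hat f)^\vee_p(x)\bigr)
    \frac{dp}{\sin p}\,.
\end{equation}
The last integral converges absolutely. Moreover
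$\int_{E_x}f\,d\omega=\frac1{2\pi}(\hat f)^\vee_{\pi/2}(x)$, so the right hand
side is determined by $\hat f$.
\end{theorem}

\begin{proof}
By homogeneity we may take $x=o$. With $X$ extremal and $dk$ the normalized Haar
measure, put
\[
  h(r)=\int_K f(k\cdot\Exp rX)\,dk .
\]
This is a $C^1$ function, independent of $X$ by Lemma~\ref{geod}(iii), and
\[
  h(0)=f(o),\qquad h(\pi/2)=\int_{E_o}f\,d\omega,\qquad
  h(\pi)=\int_{A_o}f\,d\omega .
\]

Let $\xi\in\sigma_p(o)$. A point and a great circle of a sphere lie in a common
great two-sphere. So $\xi$ is the curve $t\to\exp pX\exp tY\cdot o$ for a
suitable orthonormal basis $(X,Y)$ of the tangent plane at $o$ to that
two-sphere, and this pair is extremal. Apply \eqref{key}. The factor
$\exp\phi Z\in K$ is absorbed by the Haar measure, and we obtain
\begin{equation}\label{mean}
\begin{split}
  \int_K\hat f(k\cdot\xi)\,dk
  &=\int_0^{2\pi}\!\!\int_K f(k\exp pX\exp tY\cdot o)\,dk\,dt\\
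  &=\int_0^{2\pi}h(r(p,t))\,dt=G(p).
\end{split}
\end{equation}
The result does not depend on $\xi$. Integration against the invariant measure
$\nu$ therefore gives $(\hat f)^\vee_p(o)=G(p)$, and \eqref{inv} is
Lemma~\ref{calc}. Finally $r(\pi/2,t)=\pi/2$, so $G(\pi/2)=2\pi h(\pi/2)$.
\end{proof}

\begin{corollary}\label{cor}
Let $f\in C^1(M)$ vanish outside an open ball $B$ of radius $\pi/2$. Then for
$x\in B$,
\[
  f(x)=\frac1\pi(\hat f)^\vee_{\pi/2}(x)
  -\frac1\pi\int_0^{\pi/2}\frac{d}{dp}\bigl((\hat f)^\vee_p(x)\bigr)
   \frac{dp}{\sin p}\,.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{geod}(i) the points of $A_x$ have distance $\pi$ from $x$, so they
lie outside $B$.
\end{proof}

\noindent\textbf{Remarks.}
1.\ For any other scaling of the metric, such as that given by the negative of
the Killing form, the proof of Lemma~\ref{geod}(iii) shows that the maximal
curvature is $|\delta|^2$. The minimal geodesics then have length
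$2\pi/|\delta|$, and by rescaling the term subtracted in \eqref{inv} becomes
\[
  \frac{|\delta|}{2\pi}\int_0^{\pi/(2|\delta|)}
  \frac{d}{dp}\bigl((\hat f)^\vee_p(x)\bigr)\frac{dp}{\sin(|\delta|p)}\,.
\]

\smallskip
2.\ The version of the formula with an Abel kernel also follows from
\eqref{mean}, and needs only continuity of $f$. Put $F(\cos r)=h(r)$ and
substitute $v=u\cos p$, where $0<u\le1$. Then
\begin{align*}
  \int_0^u(\hat f)^\vee_{\arccos v}(x)\frac{v\,dv}{\sqrt{u^2-v^2}}
  &=u\int_0^{\pi/2}\!\!\int_0^{2\pi}F(u\cos p\cos t)\cos p\,dt\,dp\\
  &=\pi\int_{-u}^uF(s)\,ds .
\end{align*}
The last step is Archimedes' theorem on the area of spherical zones, applied to
the hemisphere with latitude $p$ and longitude $t$. The left derivative at $u=1$
is $\pi(h(0)+h(\pi))$, which is $2\pi$ times the left hand side of \eqref{inv}.
This computation is essentially the classical solution of Schl\"omilch's
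integral equation.

\smallskip
3.\ If one extremal pair $(X,Y)$ is fixed and all means are taken over the
corresponding $K$-orbits, the proof of \eqref{inv} uses only Lemmas~\ref{calc}
and~\ref{sphere}. In that form the formula holds on every symmetric space of
compact type, whether or not it is irreducible or simply connected, provided the
geodesics are integrated over $0\le t\le2\pi$.

\end{document}
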